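# A two-relation presentation of isotropic Steinberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend van der Kallen's "another presentation" to the Steinberg groups of isotropic reductive groups with irreducible root system of rank at least 3, over any commutative ring. This includes the Chevalley groups of types $\mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf F_4$. We also prove it for all quadratic modules of Witt index at least 3. In particular, we lift the ESD transvections $T(u,v)$ to the Steinberg group for every member $u$ of a hyperbolic pair, which answers a question of Voronetsky.

## 1. Introduction

Rings are commutative and unital. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

### Previous results

Van der Kallen [K] presented the Steinberg group $\mathrm{St}(n,K)$, $n\ge4$, by generators $X(u,v)$, where $u$ is any unimodular column and $v$ is a row with $vu=0$. His only relations are additivity in $v$ and the conjugation rule. Lavrenov [L1] found a symplectic analogue. Böge [B] treated isotropic orthogonal groups over fields of characteristic not 2.

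Let $(M,q)$ be a quadratic $K$-module with pairwise orthogonal hyperbolic pairs $(e_{-i},e_i)$, $1\le i\le\ell$, where $\ell\ge3$. Let $M_0$ be their orthogonal complement. For $q(u)=\langle u,v\rangle=0$ put
$$T(u,v)m=m+u\langle v,m\rangle-v\langle u,m\rangle-u\,q(v)\langle u,m\rangle .$$
The Steinberg group $\mathrm{StO}(M,q)$ has generators $x_{ij}(a)$ and $x_j(m)$, $m\in M_0$. They lie over the generators $T(e_i,e_{-j}a)$ and $T(e_{-j},-m)$ of $\mathrm{EO}(M,q)$. Call a vector *hyperbolic* if it belongs to a hyperbolic pair.

The best previous orthogonal result is Voronetsky's [V1]. For finitely presented $M$, he presents $\mathrm{StO}(M,q)$ by lifts $X(u,v)$ of $T(u,v)$, with $u$ in the orbit of $e_1$, and four families of relations. He leaves open whether these lifts exist for all hyperbolic $u$.

Centrality of $\mathrm K_2$ is known much more generally, by the pro-group method [LSV, V2, V3]. That method does not by itself give a presentation of van der Kallen's kind. I know of no such presentation over arbitrary rings for exceptional groups or for general isotropic reductive groups.

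### New results

**Theorem A.** *Let $(M,q)$ be as above, with $M$ an arbitrary module. Then $T(u,v)\in\mathrm{EO}(M,q)$ for all hyperbolic $u$ and all $v\perp u$. Let $\Omega$ be the set of all hyperbolic vectors, or any $\mathrm{EO}(M,q)$-invariant subset containing $e_1$. Then $\mathrm{StO}(M,q)$ is the group with generators $X(u,v)$, $u\in\Omega$, $v\perp u$, and relations*
$$X(u,v+v')=X(u,v)X(u,v'),\qquad {}^{X(u,v)}X(u',v')=X\bigl(T(u,v)u',\,T(u,v)v'\bigr).$$
*The isomorphism is $x_{ij}(a)\mapsto X(e_i,e_{-j}a)$, $x_j(m)\mapsto X(e_{-j},-m)$.*

Compared with [V1], this allows all hyperbolic vectors, removes two of the four families of relations, and removes the finiteness hypothesis.

The theorem is not special to orthogonal groups. Isotropic pinnings are recalled in §2. Every Chevalley group of rank at least 3 satisfies the hypothesis below. So does every absolutely simple group of $k$-rank at least 3 over a field $k$, after base change to any $k$-algebra.

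**Theorem B.** *Let $G$ be a reductive group scheme over $K$ with an isotropic pinning of rank at least 3 and irreducible root system. Let $P_0$ be any maximal standard parabolic subgroup. The unipotent radical $U_P(K)$ of each parabolic subgroup $P$ of the type of $P_0$ lies in the elementary group $E(K)$. Let $\Omega$ be the set of all such $P$, or any $E(K)$-invariant subset containing $P_0$. Then $\mathrm{St}_G(K)$ is the group with generators $X_P(x)$, $P\in\Omega$, $x\in U_P(K)$, and relations*
$$X_P(xy)=X_P(x)X_P(y),\qquad {}^{X_P(x)}X_Q(y)=X_{{}^xQ}({}^xy).$$

The rank bound is sharp. The conjugation relation forces $\mathrm K_2$ to be central, and centrality can fail in rank 2 [W].

The main tool is a patching theorem. Write $\mathrm{NSt}(R)$ for the kernel of $\mathrm{St}(R[t])\to\mathrm{St}(R)$, $t\mapsto0$.

**Theorem C.** *Take the setting of Theorem B, or that of Theorem A with $M$ finitely presented. Let $s_1,\dots,s_m$ generate the unit ideal of a $K$-algebra $R$. Elements $g_i\in\mathrm{NSt}(R_{s_i})$ that agree in all $\mathrm{NSt}(R_{s_is_j})$ come from a unique element of $\mathrm{NSt}(R)$.*

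The uniqueness assertion is the local–global principle. It was known for simply laced and symplectic Chevalley groups [T, S, LS, L2].

The main external input is Voronetsky's crossed module theorem, (F4) below. The idea of eliminating a root comes from [LSV, V2, V3], and Proposition 5 has pro-group analogues in [V4]. Our auxiliary rings are a variant of Tulenbaev's [T], and the telescoping argument is Quillen's [Q].

## 2. Setting and quoted results

We treat two cases together. Both are stable under base change.

**(R)** $G$ has an isotropic pinning $(\mathbf T,\Phi)$ in the sense of [V3, §2.2], with $\Phi$ irreducible of rank at least 3. Here $\mathbf T$ is a split torus that centralizes no simple factor of a geometric fibre. Its nonzero weights on $\mathrm{Lie}(G)$ form the root system $\Phi$, the root spaces are free, and Weyl elements exist as in (F3). The root subgroups are denoted $U_\alpha$.

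**(O)** $M$ is finitely presented, $G(R)=\mathrm O(M\otimes R,q)$, and $\Phi=\mathsf B_\ell$. With $\varepsilon_{-i}=-\varepsilon_i$, the root subgroups are
$$U_{\varepsilon_i+\varepsilon_j}(R)=T(e_i,e_jR),\qquad U_{\varepsilon_i}(R)=T(e_i,M_0\otimes R).$$

Let $E(R)=\langle U_\alpha(R):\alpha\in\Phi\rangle$. The Steinberg group $\mathrm{St}(R)$ is generated by copies of the groups $U_\alpha(R)$, subject to the commutator formulas for linearly independent roots. In case (O), $\mathrm{St}(K)=\mathrm{StO}(M,q)$.

### Roots

In type $\mathsf{BC}$ we discard the divisible roots, since $U_{2\alpha}\le U_\alpha$. Only the directions of roots matter. We therefore treat $\mathsf B,\mathsf C,\mathsf{BC}$ as a single *type $\mathsf B$*, with roots $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$.

If $\Phi$ has type $\mathsf B$, its roots $\varepsilon_i$ are called *axial*. In the other types no root is axial. A root is *regular* unless it is an axial root in case (O). The Weyl group is $W$, and $s_\eta$ is the reflection in $\eta$.

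A set of roots is *special* if it is the intersection of $\Phi$ with a convex cone not containing 0. For independent roots $\alpha,\beta$, let $[\alpha,\beta]$ be the set of roots in the cone they span. The intervals $[\alpha,\beta[$ and $]\alpha,\beta[$ omit the indicated ends. An *arc* is an interval $[\alpha,\beta]$ with $\alpha\cdot\beta<0$. As $\Phi$ contains no $\mathsf G_2$, an arc has three or four elements.

### Radicals

Fix a fundamental weight $\lambda$, with $\lambda=\varepsilon_1$ in case (O). For $\mu\in W\lambda$ put $\Sigma_\mu=\{\alpha:\mu\cdot\alpha>0\}$. Define a $G(R)$-set $\mathcal X(R)$ with base point $\omega_0$ as follows.

- In case (R), $\omega_0$ is the standard parabolic subgroup defined by $\lambda$, and $\mathcal X(R)$ is the set of parabolic subgroups of $G_R$ of its type. The unipotent radical of $\omega$ is $U_\omega$.
- In case (O), $\omega_0=e_1$, and $\mathcal X(R)$ is the set of hyperbolic vectors of $M\otimes R$. Put $U_u=\{T(u,v):v\perp u\}$. The kernel of $v\mapsto T(u,v)$ is $uR$.

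Let $P_\omega$ be the stabilizer of $\omega$. Both $P_\omega$ and $U_\omega$ are functors on $R$-algebras. We have $U_{g\omega}={}^gU_\omega$, and $U_{\omega_0}$ is the product of the $U_\alpha$ with $\alpha\in\Sigma_\lambda$.

### Auxiliary rings

For a $K$-algebra $R$ and $s\in R$ put
$$A=R_s,\qquad I=\bigoplus_{0<r\in\mathbb Z[1/2]}Az^r,\qquad B=R\oplus I,\qquad B'=A\oplus I=B_s .$$
The ring $B$ is a colimit of polynomial rings:
$$B=\varinjlim R[\tau_n],\qquad \tau_n\mapsto s\tau_{n+1}^2, \tag{1}$$
where $\tau_n$ corresponds to $s^{-1}z^{1/2^n}$. Indeed, in each positive degree the transition maps are eventually multiplications of $R$ by positive powers of $s$. Specializing $\tau_n$ to 1 sends $\tau_0$ to $s^{2^n-1}$.

### Standard facts

**(F1)** For independent roots, $[U_\alpha,U_\beta]\subseteq\prod_{\gamma\in]\alpha,\beta[}U_\gamma$. For special $\Sigma$, multiplication in any order is a bijection from $\prod_{\alpha\in\Sigma}U_\alpha(R)$ onto a subgroup $U_\Sigma(R)$.

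Suppose $\alpha\ne\eta$ and $\alpha\cdot\eta>0$. Then $[s_\eta\alpha,\eta]$ is an arc in which $\alpha$ is adjacent to $\eta$. For $y\in U_\eta(R)$ define a homomorphism
$$f_y:U_{s_\eta\alpha}(R)\to U_\alpha(R)$$
by taking the $\alpha$-component of ${}^yx\in U_{[s_\eta\alpha,\alpha[}(R)\rtimes U_\alpha(R)$.

**(F2)** There are $K$-modules $V_\alpha,V'_\alpha$ and natural identifications of pointed sets $U_\alpha(R)=(V_\alpha\oplus V'_\alpha)\otimes_KR$. Put $c\cdot(v,v')=(cv,c^2v')$. Then $f_{c\cdot y}(x)=c^k\cdot f_y(x)$, for an integer $k\ge1$ depending only on $\alpha$ and $\eta$.

**(F3)** For regular $\eta$ there is $w_\eta\in U_{-\eta}(K)U_\eta(K)U_{-\eta}(K)$ with ${}^{w_\eta}U_\alpha=U_{s_\eta\alpha}$ for all $\alpha$.

In case (R) these three facts are in [V3, §§2.2–2.3]. In case (O) they follow from the explicit formulas in [V1, §2], and $w_\eta$ is the usual signed permutation matrix.

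**(F4)** For every $K$-algebra $R$, the map $\pi:\mathrm{St}(R)\to G(R)$ is a crossed module. That is, $G(R)$ acts on $\mathrm{St}(R)$, the map $\pi$ is equivariant, and $\pi(h)$ acts as conjugation by $h$. In particular $\ker\pi$ is central.

This is [V3, §7] in case (R). In case (O) it is [V2, Theorem 3], in the form stated in [V1, §2].

**(F5)** The functors $G,E,\mathrm{St},\mathcal X,U_\Sigma,P_\omega,U_\omega$ commute with filtered colimits. For $F=G,U_\Sigma,P_\omega,U_\omega$, where $\omega\in\mathcal X(R)$, the map
$$\ker\bigl(F(B)\to F(R)\bigr)\to\ker\bigl(F(B')\to F(A)\bigr)$$
is bijective. We denote both kernels by $F(I)$.

The first assertion follows from finite presentation. In case (R) the second follows from $B=R\times_AB'$, since these functors are affine schemes. In case (O) both kernels consist of maps $1+\varphi$ with $\varphi\in\mathrm{Hom}_K(M,M\otimes_KI)$, subject to the same conditions.

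**(F6)** For $\omega\in\mathcal X(K)$ there is a $K$-module $V$ with $U_\omega(R)\cong V\otimes_KR$ as pointed sets, naturally in $R$. If $R$ is local, then $\mathcal X(R)=E(R)\omega_0$. In that case $P_{\omega_0}(R)$ is generated by the $U_\beta(R)$ with $\lambda\cdot\beta\ge0$ and by elements $g$ satisfying ${}^gU_\alpha=U_{w\alpha}$ for all $\alpha$, for some $w\in W$ fixing $\lambda$.

In case (R) these statements follow from [SGA3, XXVI, 2.5 and 5.2]. The last is the Gauss decomposition of the Levi subgroup, with $g$ centralizing $\mathbf T$.

In case (O), take for $V$ the orthogonal complement of a hyperbolic pair containing $\omega$. For the other statements let $R$ be local, and temporarily allow any $\ell\ge1$. Let $u$ be hyperbolic, with coordinates $u_i$ at the $e_i$.

If no $u_i$ is a unit, then $\langle u,m\rangle$ is a unit for some $m\in M_0\otimes R$, and applying $T(e_1,m)$ makes $u_1$ a unit. If $u_i$ is a unit, a suitable $T(e_{-i},v)$ sends $u$ to $e_iu_i$. For $\ell\ge3$, long root elements then move $e_iu_i$ to $e_1$. For any $\ell\ge1$ this last step can be done by a *monomial* isometry, meaning one that permutes the lines $e_iR$.

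Finally, $P_{e_1}=U_{e_1}\rtimes\mathrm O(\{e_1,e_{-1}\}^\perp)$. Induction on $\ell$ shows that each of these orthogonal groups is generated by root elements and monomial isometries. This gives the stated generators of $P_{e_1}(R)$.

### Steinberg families

In §§3–4, $N_\alpha$ denotes either $U_\alpha(R)$ for all $\alpha$, or $U_\alpha(I)$ for all $\alpha$. Put $N=\langle N_\alpha:\alpha\in\Phi\rangle$ and $N_\Sigma=\prod_{\alpha\in\Sigma}N_\alpha$.

Let $\pi:\Gamma\to N$ be a homomorphism. Homomorphic sections $\sigma_\alpha:N_\alpha\to\Gamma$ are *coherent* on a special set $\Sigma$ if $\pi$ is injective on $\langle\sigma_\alpha N_\alpha:\alpha\in\Sigma\rangle$. They then extend to a section $\sigma:N_\Sigma\to\Gamma$.

A *Steinberg family* is a family coherent on all intervals $[\alpha,\beta]$. Equivalently, it satisfies the commutator formulas. Equivalently again, it is coherent on all special sets. To see this, remove a root $\alpha$ spanning an extreme ray of $\Sigma$. The commutator formulas make $\sigma N_\alpha$ normalize the group generated by the other lifts, so induction and (F1) apply. The group $\mathrm{St}(R)$ carries the universal Steinberg family for the $U_\alpha(R)$.

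We repeatedly use the following observation.

**(U)** Two homomorphisms from a perfect group that agree modulo the centre of the target are equal.

## 3. Three lemmas on roots

For a non-axial root $\delta$, the *basic arcs* for $\delta$ are the three-element arcs with middle element $\delta$. For $\delta=\varepsilon_i$ axial, they are the arcs
$$[\varepsilon_j,\varepsilon_i-\varepsilon_j]=\{\varepsilon_j,\ \varepsilon_i+\varepsilon_j,\ \varepsilon_i,\ \varepsilon_i-\varepsilon_j\},\qquad j\ne\pm i .$$
Every root has basic arcs in two different planes. This is visible in $\mathsf A_3$ and $\mathsf B_3$. The general case follows because every non-axial root lies in a subsystem $\mathsf A_3$ or is non-axial in a subsystem of type $\mathsf B_3$.

**Lemma 1.** *Let $\eta$ be regular. There are $y_n\in N_\eta$ with the following property. For every root $\alpha\neq\eta$ with $\alpha\cdot\eta>0$, the maps $f_{y_n}:N_{s_\eta\alpha}\to N_\alpha$ are injective, and each element of $N_\alpha$ lies in the image of $f_{y_n}$ for all large $n$.*

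*Proof.* Write $w_\eta=abc$ as in (F3), so that $b=a^{-1}w_\eta c^{-1}$. The element $c$ centralizes $U_{s_\eta\alpha}$, since $s_\eta\alpha$ is adjacent to $-\eta$. Conjugating an element of $U_\alpha$ by $a^{-1}$ preserves its $\alpha$-component. Hence $f_b(x)={}^{w_\eta}x$, and $f_b$ is bijective.

For $N_\alpha=U_\alpha(R)$ take $y_n=b$. For $N_\alpha=U_\alpha(I)$ take $y_n=z^{1/2^n}\cdot b$ and use (F2). Multiplication by $z^r$ is injective on $V\otimes_KI$ for any module $V$, and a given element lies in its image for all small $r$. ∎

Consequently, for a basic arc $[\alpha,\beta]$ for $\delta$,
$$N_\delta=[N_\alpha,N_\beta]\quad(\delta\text{ non-axial}),\qquad N_\delta\subseteq[N_\alpha,N_\beta]\,N_{\varepsilon_i+\varepsilon_j}\quad(\delta=\varepsilon_i). \tag{2}$$
So a group generated by a Steinberg family is perfect, and any one root can be omitted from its generators. By (U), the action in (F4) is natural in $R$.

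Fix a root $\delta$ and consider arcs with $\delta$ in their interior. Write $C\to C'$ if $C'=[s_\eta\delta,\eta]$, where $\eta$ is a regular root outside the plane of $C$ such that:

- $\eta\cdot\delta>0$;
- for each $\alpha\in C$, either $\eta\cdot\alpha>0$, or $\eta\cdot\alpha=0$ and $[U_\eta,U_\alpha]=1$.

**Lemma 2.** *If $C$ is such an arc and $C^*$ is basic for $\delta$, there is a chain $C\to\dots\to C^*$ of positive length.*

*Proof.* Both arcs lie in a three-dimensional subspace whose roots form an irreducible system, of type $\mathsf A_3$ or $\mathsf B_3$. We use coordinates in that system and list all its arcs with $\delta$ in the interior.

*Type $\mathsf A_3$, $\delta=\varepsilon_1-\varepsilon_4$.* The arcs are $C_j=[\varepsilon_j-\varepsilon_4,\varepsilon_1-\varepsilon_j]$, $j=2,3$. For $k\ne j$, the root $\eta=\varepsilon_1-\varepsilon_k$ gives $C_j\to C_k$.

*Type $\mathsf B_3$, $\delta=\varepsilon_1$.* The arcs are $C_j=[\varepsilon_j,\varepsilon_1-\varepsilon_j]$, $j=\pm2,\pm3$. For $k\ne\pm j$, the root $\eta=\varepsilon_1-\varepsilon_k$ gives $C_j\to C_k$.

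*Type $\mathsf B_3$, $\delta=\varepsilon_1+\varepsilon_2$.* The basic arcs are $C_k=[\varepsilon_2+\varepsilon_k,\varepsilon_1-\varepsilon_k]$, $k=\pm3$. The other arcs are $D_1=[\varepsilon_2,\varepsilon_1-\varepsilon_2]$ and $D_2=[\varepsilon_1,\varepsilon_2-\varepsilon_1]$.

- The roots $\varepsilon_1-\varepsilon_k$ and $\varepsilon_2+\varepsilon_k$ give $D_1\to C_k$ and $D_2\to C_k$.
- In case (R), the root $\varepsilon_1$ gives $C_k\to D_2$.
- In case (O), the root $\varepsilon_1+\varepsilon_k$ gives $C_k\to C_{-k}$, because $U_{\varepsilon_1+\varepsilon_k}$ commutes with $U_{\varepsilon_1-\varepsilon_k}$.

In each case these arrows supply the required chains. ∎

**Lemma 3.** *If $\nu\in W\lambda$ and $\nu\cdot\delta>0$, then $\nu$ is nonnegative on some basic arc for $\delta$.*

*Proof.* We may take $\nu=\lambda$.

In type $\mathsf B$, scale $\lambda$ to $\varepsilon_1+\dots+\varepsilon_r$. Then $\delta$ is $\varepsilon_i$ or $\varepsilon_i+\varepsilon_j$, with $\lambda\cdot\varepsilon_i=1$ and $\lambda\cdot\varepsilon_j\ge0$. Choose a positive index $k$ different from the absolute values of the indices in $\delta$. Take $[\varepsilon_k,\varepsilon_i-\varepsilon_k]$ or $[\varepsilon_j+\varepsilon_k,\varepsilon_i-\varepsilon_k]$, respectively.

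Next consider a simply laced system and a dominant $\lambda$ with the following property: every simple root on which $\lambda$ is positive has a neighbour in the Dynkin diagram on which $\lambda$ vanishes. Fundamental weights have this property. If $\delta$ is not simple, it is a sum of two positive roots. If it is simple, write $\delta=(\delta+\beta)+(-\beta)$ for such a neighbour $\beta$. Either way we obtain the required arc.

In $\mathsf F_4$ the long roots form $\mathsf D_4$. In the usual coordinates the fundamental weights are proportional to $(1,1,0,0)$, $(2,1,1,0)$, $(3,1,1,1)$ and $(1,0,0,0)$. All are dominant for $\mathsf D_4$. The first vanishes on its three outer simple roots, and the others vanish on its central simple root. So the previous paragraph applies to long $\delta$. For short $\delta$, use the isometry that preserves the dominant chamber and exchanges the long and short root directions. ∎

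## 4. Restoring a missing root

**Lemma 4.** *Let $\pi:\Gamma\to N$ be a central extension and let $\delta$ be a root. Suppose that sections $\sigma_\alpha$, $\alpha\ne\delta$, are coherent on every special set not containing $\delta$. Then they extend to a Steinberg family.*

*Proof.* For an arc $C$ with $\delta$ in its interior, put
$$H_C=\langle\sigma N_\alpha:\alpha\in C,\ \alpha\ne\delta\rangle,\qquad L_C=H_C\cap\pi^{-1}(N_\delta).$$
By (2), $\pi(L_C)=N_\delta$ when $C$ is basic.

*Step 1. For $\gamma\ne\pm\delta$, $x\in N_\gamma$ and $h\in\pi^{-1}(N_\delta)$,*
$${}^h\sigma(x)=\sigma({}^{\pi(h)}x)\in\sigma N_{[\gamma,\delta[}. \tag{3}$$

Choose a basic arc $C$ for $\delta$ whose plane does not contain $\gamma$. Put $D=\Phi\cap(\operatorname{span}C+\mathbb R_{>0}\gamma)$. For $\alpha\in C\setminus\{\delta\}$, the set $D\cup\{\alpha\}$ is special and omits $\delta$. So $\sigma N_\alpha$ normalizes $\sigma N_D$. Hence so does $h\in H_C\ker\pi$. Since $[\gamma,\delta[\ \subseteq D$, this proves (3).

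*Step 2. If $C\to C'$, then $\pi$ is injective on $L_C$, and $L_C\subseteq L_{C'}$.*

Let $\eta$ give the arrow, and now put $D=\Phi\cap(\operatorname{span}C-\mathbb R_{>0}\eta)$. The set $D\cup C$ is special, and $N_{D\cup C}=N_D\rtimes N_C$. By coherence and Step 1,
$$\pi^{-1}(N_{D\cup C})=\sigma N_D\rtimes\pi^{-1}(N_C).$$
Let $\rho$ be the projection onto the second factor.

The arc $s_\eta C$ omits $\delta$, because $\eta$ is nonpositive on it. For $y\in N_\eta$ and $\alpha\in C$, the conditions on $\eta$ give ${}^yN_{s_\eta\alpha}\subseteq N_DN_\alpha$. We therefore have a homomorphism
$$F_y:N_{s_\eta C}\to\pi^{-1}(N_C),\qquad F_y(x)=\rho\bigl({}^{\sigma(y)}\sigma(x)\bigr).$$
On $N_{s_\eta\alpha}$ we have $\pi F_y=f_y$, where $f_y$ means the identity if $\alpha\cdot\eta=0$. For $\alpha\ne\delta$ the interval $[s_\eta\alpha,\eta]$ omits $\delta$, so coherence gives $F_y=\sigma_\alpha f_y$ on $N_{s_\eta\alpha}$.

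Let $h\in L_C$. It is a finite product of elements of the groups $\sigma N_\alpha$, $\alpha\in C\setminus\{\delta\}$. By Lemma 1, $h=F_y(x)$ for some $x\in N_{s_\eta C}$, where $y=y_n$ and $n$ is large.

Factor $x$ into root components. Since $\pi(h)\in N_\delta$, unique factorization and the injectivity of the maps $f_y$ force $x\in N_{s_\eta\delta}$. If $\pi(h)=1$, they force $x=1$, so $h=1$. Finally,
$${}^{\sigma(y)}\sigma(x)=\sigma(d)\,h\quad\text{for some }d\in N_{[s_\eta\delta,\delta[}.$$
Thus $h\in H_{C'}$, and so $h\in L_{C'}$.

*Step 3.* Choose a basic arc $C^*$ and put $L=L_{C^*}$. By Step 2 and Lemma 2, $L$ contains every $L_C$, and $\pi:L\to N_\delta$ is bijective. Let $\sigma_\delta$ be its inverse.

Coherence on intervals with end $\delta$ follows from (3). An interval with $\delta$ in its interior lies in an arc $C$. By (3), $L$ normalizes $H_C$, so the lifts over $C$ generate $H_CL$. Suppose $\pi(hl)=1$ with $h\in H_C$ and $l\in L$. Then $h\in L_C\subseteq L$, so $hl=1$. ∎

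## 5. Patching

Let $R,s,A,I,B,B'$ be as in §2. Put
$$\mathrm{St}(B,I)=\ker(\mathrm{St}(B)\to\mathrm{St}(R)),\qquad \mathrm{St}(B',I)=\ker(\mathrm{St}(B')\to\mathrm{St}(A)).$$

**Proposition 5.** *The group $N=\langle U_\alpha(I):\alpha\in\Phi\rangle$ is normalized by $E(A)$. The map $\mathrm{St}(B,I)\to\mathrm{St}(B',I)$ is an isomorphism.*

*Proof.* Put $N_\alpha=U_\alpha(I)$. Let $S_0$ be the group with a universal Steinberg family for the $N_\alpha$, and let
$$S=S_0/[S_0,\ker(S_0\to N)].$$
Then $\pi:S\to N$ is a perfect central extension with a Steinberg family $\sigma$. A Steinberg family in any central extension of $N$ induces a homomorphism from $S$.

Take $y\in U_\beta(A)$. Let $\Sigma$ be a special set omitting $-\beta$. Then $-\beta$ is not in the cone spanned by $\Sigma$. So $\Sigma\cup\{\beta\}$ lies in a special set $\Sigma'$, and $y$ normalizes $N_{\Sigma'}$. As the $N_\alpha$ with $\alpha\neq-\beta$ generate $N$, conjugation by $y$ is an automorphism $c_y$ of $N$. This proves the first assertion.

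For $\alpha\ne-\beta$, the maps $x\mapsto\sigma({}^yx)$ on $N_\alpha$ are sections of the central extension $c_y^{-1}\pi:S\to N$. By the previous paragraph they are coherent on special sets omitting $-\beta$. Lemma 4 gives an endomorphism $\theta_y$ of $S$ with
$$\pi\theta_y=c_y\pi,\qquad\theta_y\sigma(x)=\sigma({}^yx)\quad(x\in N_\alpha,\ \alpha\ne-\beta).$$
By composition, conjugation by any element of $E(A)$ lifts to an endomorphism of $S$. The lift is unique by (U), so $E(A)$ acts on $S$.

For each special $\Sigma$ we now have a homomorphism
$$U_\Sigma(B')=N_\Sigma\rtimes U_\Sigma(A)\to S\rtimes E(A),\qquad xy\mapsto(\sigma(x),y).$$
Together these define $\psi:\mathrm{St}(B')\to S\rtimes E(A)$.

By the centrality in (F4), the canonical family in $\mathrm{St}(B)$ defines a map $S\to\mathrm{St}(B,I)$. Its image is generated by the lifts of the $N_\alpha$ with $\alpha\ne-\beta$, so it is normalized by the lift of $U_\beta(R)$, for every $\beta$. This image and $\mathrm{St}(R)$ generate $\mathrm{St}(B)$. Hence the image is all of $\mathrm{St}(B,I)$. In the same way, $S$ maps onto $\mathrm{St}(B',I)$.

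The composite
$$S\twoheadrightarrow\mathrm{St}(B,I)\twoheadrightarrow\mathrm{St}(B',I)\xrightarrow{\psi}S\rtimes E(A)$$
is the inclusion of $S$. So both surjections are bijective. ∎

**Corollary 6.**

1. *If $g\in\mathrm{NSt}(R)$ is trivial over $R_s$, then $g(s^kt)=1$ for large $k$.*
2. *If $g\in\mathrm{NSt}(R_s)$, then $g(s^kt)$ comes from $\mathrm{NSt}(R)$ for large $k$.*

*Proof.* Form $B$ and $B'$ from the ring $R[t]$ and the element $s$.

In the first case, $g(\tau_0t)\in\mathrm{St}(B,I)$ is trivial by Proposition 5. By (1) it is trivial over some $R[t,\tau_n]$. Set $\tau_n=1$.

In the second case, $g(\tau_0t)\in\mathrm{St}(B',I)$ comes from $\mathrm{St}(B)$. For large $n$ it is therefore, already over $R_s[t,\tau_n]$, the image of an element of $\mathrm{St}(R[t,\tau_n])$. Setting $\tau_n=1$ gives a preimage $h(t)$ of $g(s^{2^n-1}t)$. Replace it by $h(t)h(0)^{-1}$. ∎

Let $F$ be a group functor, and let $g\in F(R[t])$ satisfy $g(0)=1$. Put $\partial g(a,b)=g(a+b)g(a)^{-1}\in F(R[a,b])$. If $\sum_{i=1}^m c_is_i^k=1$ and $d_i=\sum_{j<i}c_js_j^k$, then
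$$g(t)=\partial g(d_mt,s_m^kc_mt)\cdots\partial g(d_1t,s_1^kc_1t). \tag{4}$$

*Proof of Theorem C.* Suppose $g\in\mathrm{NSt}(R)$ is trivial over each $R_{s_i}$. Corollary 6(1), applied over $R[a]$, gives $\partial g(a,s_i^kb)=1$ for large $k$. Then $g=1$ by (4). This proves uniqueness.

Now let compatible elements $g_i$ be given. By Corollary 6(2), $\partial g_i(a,s_i^kb)$ has a preimage $h_i(a,b)\in\mathrm{St}(R[a,b])$ with $h_i(a,0)=1$.

Over $R_{s_j}$, the elements $h_i(a,b)$ and $\partial g_j(a,s_i^kb)$ agree after inverting $s_i$. Replace $b$ by $s_i^nb$ for large $n$, and increase $k$ accordingly. By Corollary 6(1) they then agree over $R_{s_j}$ itself, for all $i$ and $j$.

Choose $c_i,d_i$ as in (4) and put
$$g(t)=h_m(d_mt,c_mt)\cdots h_1(d_1t,c_1t).$$
Then $g\in\mathrm{NSt}(R)$, and by (4) it maps to each $g_j$. ∎

## 6. Lifting all unipotent radicals

From now on, $\sigma$ denotes the canonical Steinberg family in $\mathrm{St}(R)$. For $\omega\in\mathcal X(K)$, fix an identification $U_\omega(R)=V\otimes R$ as in (F6). For $x\in U_\omega(R)$, let $x_t\in U_\omega(R[t])$ correspond to the scalar multiple $tx$. Thus $x_0=1$ and $x_1=x$.

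**Lemma 7.** *For $g\in P_{\omega_0}(R)$ and $x\in U_{\omega_0}(R)$, we have ${}^g\sigma(x)=\sigma({}^gx)$.*

*Proof.* It suffices to show that ${}^g\sigma(x_t)\,\sigma({}^gx_t)^{-1}\in\mathrm{NSt}(R)$ is trivial. By Theorem C and (F5), we may assume $R$ is local. We check that the section over $U_{\omega_0}(R[t])$ is equivariant for each generator in (F6).

An element $g\in U_\beta(R)$ with $\lambda\cdot\beta\ge0$ acts as conjugation by $\sigma(g)$. The claim follows from coherence on the special set $\Sigma_\lambda\cup\{\beta\}$.

If ${}^gU_\alpha=U_{w\alpha}$ for all $\alpha$, then $\sigma_\alpha(y)\mapsto\sigma_{w\alpha}({}^gy)$ defines an automorphism of $\mathrm{St}(R[t])$ covering conjugation by $g$. By (U) it is the action of $g$, and the claim follows. ∎

**Proposition 8.** *There are homomorphisms $\sigma_\omega:U_\omega(K)\to\mathrm{St}(K)$, for all $\omega\in\mathcal X(K)$, such that*
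$$\pi\sigma_\omega=\mathrm{id},\qquad\sigma_{\omega_0}=\sigma,\qquad{}^g\sigma_\omega(x)=\sigma_{g\omega}({}^gx)\quad(g\in G(K)).$$
*In particular $U_\omega(K)\le E(K)$.*

*Proof.* Over a $K$-algebra $R$ for which $\omega=h\omega_0$ with $h\in G(R)$, set
$$\sigma_\omega(x)={}^h\sigma({}^{h^{-1}}x). \tag{5}$$
By Lemma 7 this is independent of $h$. It is therefore natural in $R$ and satisfies the required identities over $R$.

By (F5) and (F6), there are $s_1,\dots,s_m$ generating the unit ideal of $K$ such that $\omega\in E(K_{s_i})\omega_0$. Let $R$ be any $K$-algebra and let $x\in U_\omega(R)$. Formula (5) gives compatible elements $\sigma_\omega(x_t)\in\mathrm{NSt}(R_{s_i})$. Glue them by Theorem C, and define $\sigma_\omega(x)$ as the value of the result at $t=1$.

By uniqueness of gluing, this definition is natural in $R$, sends 1 to 1, and agrees with (5) whenever (5) applies. The equality $\pi\sigma_\omega(x)=x$ holds because it holds over each $R_{s_i}$.

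For $x,y\in U_\omega(K)$ and $g\in G(K)$, consider
$$\sigma_\omega(x_t)\,\sigma_\omega(y_t)\,\sigma_\omega(x_ty_t)^{-1},\qquad {}^g\sigma_\omega(x_t)\,\sigma_{g\omega}({}^gx_t)^{-1}.$$
Both lie in $\mathrm{NSt}(K)$, and by (5) both are trivial over each $K_{s_i}$. They are trivial by Theorem C. Now set $t=1$. ∎

**Lemma 9.** *For every $\omega\in\mathcal X(K)$, we have $U_\omega(K)=[P_\omega(K)\cap E(K),\,U_\omega(K)]$.*

*Proof.* Put $H(R)=[P_\omega(R)\cap E(R),U_\omega(R)]$. This is a subgroup functor of $U_\omega$ that commutes with filtered colimits. Let $x\in U_\omega(K)$, and write $\partial x(a,b)=x_{a+b}x_a^{-1}$.

Suppose $\omega=g\omega_0$ over $K_s$, with $g\in E(K_s)$. Form $I$ and $B$ from $R=K[a,b]$ and $s$, and put $N_\alpha=U_\alpha(I)$. Let $N_{\ge0}=\langle N_\beta:\lambda\cdot\beta\ge0\rangle$. Lemma 3 and (2), applied first to non-axial roots and then to axial ones, give $N_{\Sigma_\lambda}=[N_{\ge0},N_{\Sigma_\lambda}]$. Conjugating by $g$, we obtain
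$$U_\omega(I)=[{}^gN_{\ge0},\,U_\omega(I)].$$
By Proposition 5 and (F5),
$${}^gN_{\ge0}\le N\cap P_\omega(I)\le E(B)\cap P_\omega(B).$$
Hence $\partial x(a,\tau_0b)\in U_\omega(I)\le H(B)$. This membership already holds over some $K[a,b,\tau_n]$. Setting $\tau_n=1$ shows that $\partial x(a,s^kb)\in H(K[a,b])$ for large $k$.

Such elements $s$ generate the unit ideal. Formula (4) at $t=1$ gives $x\in H(K)$. ∎

In particular the sections in Proposition 8 are unique. Two of them differ by a homomorphism to the centre that is invariant under $P_\omega(K)\cap E(K)$, and Lemma 9 makes it trivial.

## 7. Proof of the presentations

The next statement is Theorem B in case (R).

**Theorem 10.** *In either case, let $\Omega\subseteq\mathcal X(K)$ be $E(K)$-invariant and contain $\omega_0$. Let $\Gamma$ have generators $X_\omega(x)$, $\omega\in\Omega$, $x\in U_\omega(K)$, and relations*
$$X_\omega(xy)=X_\omega(x)X_\omega(y),\qquad {}^{X_\omega(x)}X_{\omega'}(y)=X_{x\omega'}({}^xy).$$
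*Then $\Theta:X_\omega(x)\mapsto\sigma_\omega(x)$ is an isomorphism $\Gamma\to\mathrm{St}(K)$.*

*Proof.* All groups of points are taken over $K$. The map $\Theta$ is well defined by Proposition 8 and (F4). Put $p=\pi\Theta:\Gamma\to E$. The second relation gives
$${}^hX_\omega(x)=X_{p(h)\omega}({}^{p(h)}x)\qquad(h\in\Gamma), \tag{6}$$
so $\ker p$ is central.

For each $\mu\in W\lambda$ there is $\omega_\mu\in E\omega_0\subseteq\Omega$ with $U_{\omega_\mu}=U_{\Sigma_\mu}$, fixed by every $U_\beta$ with $\mu\cdot\beta\ge0$. In case (R) use (F3). In case (O) take $\omega_{\varepsilon_i}=e_i$. Write $X_\mu=X_{\omega_\mu}$.

Every root lies in some $\Sigma_\mu$, so $p$ is onto. Lemma 9 and (6) then show that $\Gamma$ is perfect.

Let $\alpha,\beta$ be independent roots. Suppose $\mu\cdot\alpha$ and $\mu\cdot\beta$ are nonnegative and not both zero. By (6), for $x\in U_\alpha$, $y\in U_\beta$ and arbitrary lifts $\tilde x,\tilde y\in\Gamma$,
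$$[\tilde x,\tilde y]=X_\mu([x,y]). \tag{7}$$
The left side does not depend on $\mu$.

*Claim: the restriction of $X_\nu$ to $U_\delta$ is the same for all $\nu\in W\lambda$ with $\nu\cdot\delta>0$.*

Suppose first that $\delta$ is non-axial. Fix $\mu\in W\lambda$ lying in a closed Weyl chamber that contains $\delta$. Then $\mu\cdot\delta>0$, since $\Phi$ is irreducible. The ends of any basic arc for $\delta$ make acute angles with $\delta$. They are therefore positive for that chamber, and $\mu$ is nonnegative on them. By Lemma 3, $\nu$ is also nonnegative on one such arc. Now (7) and (2) give $X_\nu=X_\mu$ on $U_\delta$.

Suppose next that $\delta$ is axial, say $\delta=\varepsilon_1$. Scale $\lambda$ so that all coordinates $\nu_j=\nu\cdot\varepsilon_j$ lie in $\{0,\pm1\}$. Let $\nu_1=\nu'_1=1$. If $\nu_j,\nu'_j\ge0$ for a common signed index $j\ne\pm1$, then both weights are nonnegative on $[\varepsilon_j,\varepsilon_1-\varepsilon_j]$. In that case (7), (2) and the non-axial case give $X_\nu=X_{\nu'}$ on $U_\delta$.

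In general, choose $j=\pm2$ with $\nu_j\ge0$ and $k=\pm3$ with $\nu'_k\ge0$. Changing the sign of the third coordinate of $\nu$ if necessary gives $\nu''\in W\lambda$ with $\nu''_1=1$ and $\nu''_j,\nu''_k\ge0$. Comparing both $\nu$ and $\nu'$ with $\nu''$ proves the claim.

Denote the common restriction by $\xi_\delta$. Let $\alpha,\beta$ be independent. Since $W\lambda$ spans the space, some $\mu\in W\lambda$ has nonzero projection to their plane. Using reflections in the roots of that plane, we can make $\mu$ nonnegative on both $\alpha$ and $\beta$. It is then positive on $]\alpha,\beta[$, and (7) is exactly the commutator formula for $\xi_\alpha$ and $\xi_\beta$.

So $(\xi_\delta)$ is a Steinberg family, and it defines $\Xi:\mathrm{St}(K)\to\Gamma$ over $E$. Both groups are perfect central extensions of $E$. By (U), $\Theta\Xi$ and $\Xi\Theta$ are identity maps. ∎

*Proof of Theorem A.* First let $M$ be finitely presented. For $v,w\perp u$, additivity makes $X(u,v)$ and $X(u,w)$ commute. The conjugation relation then gives
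$$X(u,w)=X(u,w+u\langle v,w\rangle).$$
The sums of the elements $\langle v,w\rangle$ form an ideal. It is the unit ideal, because locally $u$ lies in the orbit of $e_1$. Hence $X(u,ua)=1$ for all $a\in K$. So $X(u,\cdot)$ factors through $u^\perp/uK=U_u(K)$, and the presented group is the group $\Gamma$ of Theorem 10. The stated map is $\Xi$.

For general $M$, write $M_0$ as a filtered colimit of finitely presented modules and pull back $q$ to each. Adjoining the hyperbolic pairs gives $M=\varinjlim M^{(i)}$. Let $\Omega^{(i)}$ be the set of hyperbolic vectors of $M^{(i)}$ that map into $\Omega$. It is $\mathrm{EO}(M^{(i)})$-invariant and contains $e_1$.

Each generator, equality of generators, and relation of either presentation involves finitely many vectors and equations. So both groups are the colimits of the corresponding groups for the $M^{(i)}$, compatibly with the isomorphisms $\Xi$.

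Apply this first with $\Omega$ the set of all hyperbolic vectors. It proves the theorem for that set and shows that $T(u,v)\in\mathrm{EO}(M,q)$. The conjugation relation therefore makes sense for every allowed $\Omega$, and the same argument applies. ∎

## 8. Complements

**The omitted relations.** We derived $X(u,ua)=1$ above. For the other omitted relation of [V1], let $(u,v)=(ge_1,ge_2)$ with $u,v\in\Omega$. Put $w=ge_3$ and $w'=ge_{-3}a$. Computing one commutator in two ways with the conjugation relation gives
$$X(v,ua)=[X(u,w),X(v,w')]=X(u,-va).$$
So Theorem A contains the main theorem of [V1].

**Hyperbolic vectors need not form one orbit.** Let $K$ be the ring of continuous real functions on the sphere $x^2+y^2+z^2=1$. Take $\ell=3$, $M_0=0$ and $u=e_1x+e_2y+e_3z$. This vector is hyperbolic, and $u^\perp/uK$ is the hyperbolic module of the tangent bundle. A maximal positive definite subbundle of it is isomorphic to the tangent bundle, so it is nontrivial. For $e_1$ the corresponding bundle is trivial. Hence $u\notin\mathrm O(M,q)e_1$.

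**Agreement with Voronetsky's definition.** In [V1, Theorem 1], with $S=\{1\}$, the lift $X(u,\cdot)$ is defined by compatibility with certain pro-group morphisms at all primes $\mathfrak p$. Our lift has this property.

Indeed, the composite of his local morphism with the map to $\mathrm{StO}(M,q)$ is represented by a homomorphism $\varphi$ on $u^\perp$ lifting $v\mapsto T(u,vs)$, for some $s\notin\mathfrak p$. Then $c(v)=\varphi(v)X(u,vs)^{-1}$ is a homomorphism to the centre. Let $g\in\mathrm{EO}(M,q)$ fix $u$. The equivariance in [V1, Lemma 4] gives $s_g\notin\mathfrak p$ with $c((gv-v)s_g)=1$ for all $v\in u^\perp$.

The submodules $(g-1)u^\perp$ span $u^\perp$ modulo $uK$, by Lemma 9. Those with $g\in U_u(K)$ span $uK$. Since $M$ is finitely presented here, finitely many of them span $u^\perp$. Hence $c(u^\perp s')=1$ for some $s'\notin\mathfrak p$, which is the required compatibility.
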